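# Critical concentrations and edge conduction in a disordered Kagomé strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent numerical study found that binary stripe disorder closes the gap of a spin-orbit coupled Kagomé strip over a range of concentrations, within the cluster coherent potential approximation (CPA). It left the critical line open and did not compute a conductance. We solve both problems for wide strips with weak spin-orbit coupling. The matrix CPA reduces to one scalar equation, which gives the critical line in closed form from the dilute limit to equal concentrations. At weak disorder the line is $c(1-c)\delta^2=\bar v\Delta/2$, where $\Delta$ is the clean gap and $\bar v$ is the harmonic mean of the edge velocities. Without the CPA, we obtain the localization length across this line and show that it stays finite. We also prove that the alloy has conductance $2e^2/h$ at lengths where both pure compounds are insulating.

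## I. Introduction

Effective-medium theories replace a random alloy by a periodic system with an energy-dependent self-energy. In the CPA [1], this self-energy is chosen so that one embedded site does not scatter on average. The molecular CPA [2] embeds a whole cluster, so that the self-energy becomes a matrix and also renormalizes the hoppings. The resulting equations are usually solved by numerical iteration.

Chmeruk, Jones and Chioncel [3] applied this scheme to a strip of the Kagomé lattice with Kane–Mele coupling [4,5]. Each transverse stripe takes one of two on-site energies. They found a gapless regime with enhanced edge weight between two insulating end members, and interpreted it as a phase with conducting edges. They note that they could not find an expression for the critical disorder strength and concentration.

In this work we treat the same model analytically. The clean gap comes from tunnelling between the two boundaries, as in other narrow quantum spin Hall samples [6]. We show that disorder randomizes the relative phase of the two edge waves and thereby suppresses this tunnelling. Theorem 1 gives the CPA critical line. Theorem 2 gives the localization length of the actual alloy near that line. Theorem 3 establishes quantized conduction at every intermediate concentration, over lengths parametrically larger than the clean decay length.

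The limiting equations have known counterparts. Our scalar CPA equation is of the type found for magnetic impurities in superconductors by Abrikosov and Gor'kov [7] and by Shiba [8]. The Bessel-function formula in Theorem 2 was obtained by Bocquet [9] for a continuum Dirac equation with white noise. What we add is their controlled derivation from the lattice problem with a growing number of channels, the resulting critical line, and the conductance bound. Disordered narrow topological ribbons have also been studied numerically [10].

The paper is arranged as follows. Sec. II defines the model and the CPA and collects the estimates for the clean strip. Sec. III states and proves the three theorems. Sec. IV compares them with Ref. [3] and discusses their range of validity. Two lemmas are proved in the appendices.

## II. General theory and analytical details

### A. Cluster Hamiltonian and edge spectrum

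For one spin direction the clean Hamiltonian is [4]

$$
-\sum_{\langle i,l\rangle}|i\rangle\langle l|+i\lambda\sum_{\langle\langle i,l\rangle\rangle}\nu_{il}\,|i\rangle\langle l| ,
$$

where $\nu_{il}=\pm1$ is the sense of the hop around a hexagon. The other spin is described by the complex conjugate. Triangular unit cells are labelled by a row $j$ across the strip and a stripe $n$ along it.

We write $H_\infty$ for the plane and $H_N$ for the strip $1\le j\le N$, whose stripes contain $N_c=3N$ sites. The half-plane $j\ge1$, with a flat boundary, is $H_1$. The half-plane $j\le N$, with a pointed boundary, is $H_2$. The corresponding Bloch operators along the strip are $h_\infty(k)$, $h_N(k)$, $h_1(k)$ and $h_2(k)$.

The alloy is $H=H_N+\sum_n\varepsilon_nP_n$, where $P_n$ projects on stripe $n$. The $\varepsilon_n$ are independent, equal to $\varepsilon_B$ with probability $c$ and to $\varepsilon_A$ otherwise. We set

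$$
\delta=\varepsilon_A-\varepsilon_B>0,\qquad \bar\varepsilon=\langle\varepsilon_n\rangle,\qquad s^2=c(1-c)\delta^2,\qquad d=(2c-1)\delta .
$$

**Lemma 1.** *For all sufficiently small $\lambda>0$ there are $E_0$, $k_0$ and $\kappa_0=2\sqrt3\lambda+O(\lambda^2)$ with the following properties.*

*(a) The kernel of $(h_\infty(k)-E_0)^{-1}$ is $O(e^{-0.92\kappa_0|j-j'|})$, uniformly in real $k$.*

*(b) For $i=1,2$, the operator $h_i(k)-E_0$ is invertible unless $k=k_0$, where it has a single normalized null vector $u_i$. The two edge branches have opposite velocities, of moduli $v_1=\sqrt3/2+O(\lambda)$ and $v_2=2\sqrt3/5+O(\lambda)$.*

*(c) Let $U=(u_1/\sqrt{v_1},\,u_2/\sqrt{v_2})$, and let $U_N$ be its restriction to the strip. For a suitable phase of $u_2$ there is $\mu\asymp e^{-\kappa_0N}$ such that*

$$
\|(h_N(k_0)-E_0)U_N\|=O(\mu),\qquad U_N^\dagger(h_N(k_0)-E_0)U_N=\mu\sigma_x+o(\mu).
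$$

The proof is in Appendix A. From now on $\lambda$ is fixed, and constants $C$ depend only on $\lambda$. We shift $E_0$ and $k_0$ to zero and orient the strip so that $u_1$ moves to the right. We also define

$$
\frac2{\bar v}=\frac1{v_1}+\frac1{v_2},\qquad \kappa=0.9\kappa_0,\qquad \eta=e^{-\kappa N},
$$

so that $\eta^2=o(\mu)$ as $N\to\infty$.

### B. Self-consistent coherent potential approximation

For a $3N\times3N$ self-energy $\Sigma$ and $\operatorname{Im}z>0$, let

$$
\mathcal G=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,(h_N(k)+\Sigma-z)^{-1}.
$$

With this sign convention the density of states (DOS) is $\pi^{-1}\operatorname{Im}\operatorname{Tr}\mathcal G$. The cluster CPA requires $\mathcal G=\langle(\mathcal G^{-1}-\Sigma+\varepsilon_n)^{-1}\rangle$. For a binary distribution this is equivalent to

$$
\Sigma=\bar\varepsilon-s^2\,(\mathcal G^{-1}-\Sigma+\bar\varepsilon+d)^{-1}. \tag{1}
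$$

If $\operatorname{Im}\Sigma<\frac12\operatorname{Im}z$, the Schur complement formula gives $\operatorname{Im}(\mathcal G^{-1}-\Sigma)\le-\operatorname{Im}z$. The right side of Eq. (1) is then bounded and has nonpositive imaginary part. By the Earle–Hamilton theorem [11], a holomorphic map sending a bounded domain strictly inside itself has a unique fixed point, to which all iterates converge. This fixed point is the physical solution. It is analytic in $z$.

### C. Analytical details

We compare the strip with two decoupled edges, $H^\oplus=H_1\oplus H_2$, using a rotation familiar from excision arguments in index theory. In row $j$, rotate the two copies into each other by an angle that rises linearly from $0$ to $\pi/2$ over $m_0$ rows, starting at $\lfloor N/2\rfloor$. This unitary commutes with every on-site potential, and it gives

$$
H_N\oplus H_\infty\cong H^\oplus+W,\qquad \|W\|\le C/m_0 . \tag{2}
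$$

Here $W$ is a hopping term supported on the rotated rows. The unitary sends $U$ to $U_N\oplus0+o(1)$.

By Lemma 1(b), $h^\oplus(k)^{-1}=U\sigma_zU^\dagger/k+O(1)$. For small $\alpha>0$ there is no other pole in $|\operatorname{Im}k|\le2\alpha$.

Introduce the weight $\rho=\exp[\kappa\min(\ell,\,N/2-m_0-1)]$, where $\ell$ is the distance of a row from the boundary of its own half-plane. A half-plane resolvent differs from the bulk one by terms containing bulk propagators to and from the boundary. Lemma 1(a) therefore bounds $\rho^{\pm1}h^\oplus(k)^{-1}\rho^{\mp1}$ on the lines $|\operatorname{Im}k|=\alpha$ and $2\alpha$, for $\alpha$ small. It also bounds $\rho U$. The weight is constant on the support of $W$, so

$$
\rho W\rho^{-1}=W,\qquad \|\rho^{-1}W\rho^{-1}\|\le C\eta . \tag{3}
$$

We fix $m_0$ large and $w_*$ small, independently of $N$. On these lines, $W$ and any perturbation of norm at most $w_*$ can then be treated by Neumann series. We put $\delta_0=w_*/3$ and decrease $w_*$ below where needed.

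Two consequences will be used repeatedly. First, for $\|S\|\le w_*$, the matrix $h_N(k)+S$ is singular at exactly two points of $|\operatorname{Im}k|<\alpha$, modulo $2\pi$ and counted with multiplicity. This follows from Eq. (2) and the operator form of Rouché's theorem [12].

Second, Eq. (2) shows that $h_N(0)$ has exactly two eigenvalues in a fixed neighbourhood of zero. We take the Schur complement on the range of $U_N$ and use $U_N^\dagger h_N'(0)U_N\to\sigma_z$. For bounded $q$ and $\hat S$, away from the zeros of $\det(q\sigma_z+\mathsf P)$, this gives

$$
\mu\,(h_N(\mu q)+\mu\hat S)^{-1}=U_N(q\sigma_z+\mathsf P)^{-1}U_N^\dagger+o(1),\qquad \mathsf P=\sigma_x+U_N^\dagger\hat SU_N . \tag{4}
$$

Those zeros locate the two singular points up to $o(\mu)$.

For $\mu\hat S=-E$ we use $U_N^\dagger U_N\to\operatorname{diag}(1/v_1,1/v_2)$. The zeros are then nonreal for $|E|<\bar v\mu$ and real beyond. The clean strip thus has a gap centred at $o(\mu)$, of width

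$$
\Delta=2\bar v\mu\,(1+o(1)).
$$

Appendix A shows that it lies at filling $1/3$.

## III. Results

### A. CPA density of states: the critical line

Let $\mathcal G_i$ be the principal value of $\int\frac{dk}{2\pi}h_i(k)^{-1}$, that is, the mean of the integrals along $\operatorname{Im}k=\pm\alpha$. It is bounded and self-adjoint. Define

$$
b_i=\frac{\langle u_i,(1+d\,\mathcal G_i)^{-1}u_i\rangle}{v_i},\qquad \tan\beta_i=\frac{d\,b_i}2,\qquad \chi=\beta_1+\beta_2=\frac d{\bar v}+O(d^2).
$$

Physically, $2\beta_i$ is the phase shift of edge wave $i$ at one stripe of strength $d$. The relevant measure of disorder is

$$
\zeta=\frac{2\bar v\,c(1-c)\delta^2}{\Delta}\,\frac{\sin^2\chi}{d^2}.
$$

Quotients at $d=0$ are understood as limits.

**Theorem 1.** *Let $N\to\infty$ along a sequence of $(c,\delta)$ with $\delta\le\delta_0$, on which $d$ converges and $\zeta$ converges to a positive finite number. Denote the limits by the same letters. There is a real $r=r(d)$ such that the following holds at the energies $E=\bar\varepsilon-rs^2+x\Delta/2$. For $0<\phi<\pi$ put*

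$$
x(\phi)=\cos\phi-\zeta\cot(\phi+\chi),\qquad f(\phi)=\sin\phi\,\sin^2(\phi+\chi). \tag{5}
$$

*For large $N$, the CPA DOS vanishes on any given compact subset of $\mathcal X=\{x(\phi):f(\phi)>\zeta\}$. It is strictly positive on any given compact set disjoint from $\{x(\phi):f(\phi)\ge\zeta\}$. In particular, a gap is present for $\zeta<\zeta_c$ and absent for $\zeta>\zeta_c$, where*

$$
\zeta_c=\frac1{(1+t^2)\sqrt{1+4t^2}},\qquad t=\frac{2\tan\chi}{3+\sqrt{9+8\tan^2\chi}} . \tag{6}
$$

The critical line is therefore, to leading order in $N$,

$$
\boxed{\;c(1-c)\,\delta^2=\frac{\Delta}{2\bar v}\,\frac{d^2}{\sin^2\chi}\,\zeta_c(\chi)\;} \tag{7}
$$

For weak disorder, $\chi\to0$ and $\zeta_c\to1$. The gap then has width $\Delta(1-\zeta^{2/3})^{3/2}$. It first closes at $c=1/2$ and $\delta_c=\sqrt{2\bar v\Delta}$. For larger $\delta$ it closes and reopens at

$$
c_\pm=\tfrac12\Big(1\pm\sqrt{1-2\bar v\Delta/\delta^2}\Big). \tag{8}
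$$

At fixed $\delta$ the critical concentrations are dilute. Equation (7) then gives $c_-=\Delta\zeta_c/(2\bar v\sin^2\chi)$ with $d=-\delta$, and the same expression for $1-c_+$ with $d=+\delta$.

*Proof.* **Step 1: the local Green's function.** Write $\Sigma=\bar\varepsilon-s^2\Gamma$ and $\hat s=s^2/\mu$. The latter converges, and $\zeta=\hat s\sin^2\chi/d^2$ in the limit. Equation (1) becomes

$$
\Gamma=\mathcal G\,[1+(d+s^2\Gamma)\mathcal G]^{-1}. \tag{9}
$$

For bounded $\Gamma$ and bounded complex $x$, Eq. (4) applies with $\hat S=\hat s(r-\Gamma)-\bar vx+o(1)$. Put $p=\frac12\operatorname{tr}\mathsf P$ and $\varkappa^2=P_{12}P_{21}-p^2$. The two zeros are $q_\pm=\frac12(P_{22}-P_{11})\pm i\varkappa$.

Suppose $\operatorname{Im}q_+>0>\operatorname{Im}q_-$. Shift the contour to $\operatorname{Im}k=\alpha$ and to $\operatorname{Im}k=-\alpha$, and average the two results. Evaluating the residues with Eq. (4) gives

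$$
\mathcal G=\mathcal G_0+U_N\,g\,U_N^\dagger+o(1),\qquad g=\frac1{2\varkappa}\begin{pmatrix}-p&P_{12}\\P_{21}&-p\end{pmatrix}. \tag{10}
$$

Here $\mathcal G_0$ is the mean of the two line integrals of $h_N(k)^{-1}/2\pi$. It is self-adjoint and uniformly bounded. The same residue formula continues $\mathcal G$ analytically wherever $\varkappa\ne0$, with an error that is analytic and locally uniformly small.

**Step 2: the limiting equation.** Let $R=(1+d\mathcal G_0)^{-1}$. By Eqs. (2) and (3), $U_N^\dagger RU_N\to\mathsf B=\operatorname{diag}(b_1,b_2)$. Likewise $U_N^\dagger\mathcal G_0RU_N$ tends to a real diagonal matrix, whose half-trace we call $r_0$. Up to $o(1)$, Eq. (9) reads

$$
\Gamma=\mathcal G_0R+RU_N\,(g^{-1}+d\mathsf B)^{-1}U_N^\dagger R . \tag{11}
$$

Set $P_{12}=Pe^{\nu}$, $P_{21}=Pe^{-\nu}$ and $\omega=\cos\phi=-p/P$, so that $\varkappa=P\sin\phi$. Then $g$ depends only on $(\omega,\nu)$. Direct inversion shows that $\mathsf Q=\mathsf B(g^{-1}+d\mathsf B)^{-1}\mathsf B$ equals

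$$
\frac{\cos\beta_1\cos\beta_2}{2\sin(\phi+\chi)}
\begin{pmatrix}b_1^2(\cos\phi-\tan\beta_2\sin\phi)&b_1b_2e^{\nu}\\ b_1b_2e^{-\nu}&b_2^2(\cos\phi-\tan\beta_1\sin\phi)\end{pmatrix}.
$$

The combination $\frac12\operatorname{tr}\mathsf Q+e^{-\nu}Q_{12}\cos\phi$ is a linear form in $\cos\phi$ and $\sin\phi$, divided by $\sin(\phi+\chi)$. Evaluating its numerator at $\phi=-\chi$ shows that it equals

$$
\frac{\sin^2\chi}{d^2}\cot(\phi+\chi)+r_1 ,
$$

with a real constant $r_1$ that vanishes at $d=0$. We choose $r=\bar v(r_0+r_1)$.

Let $a=2\sin\beta_1\sin\beta_2/\sin^2\chi$. As $d\to0$ it tends to $2v_1v_2/(v_1+v_2)^2\le\frac12$, so $0<a<1$ for small $\delta_0$. Inserting Eq. (11) into the definition of $\mathsf P$ gives

$$
Pe^{\pm\nu}=1-\frac{\zeta ae^{\pm\nu}}{\sin(\phi+\chi)},\qquad p=-x-\zeta\cot(\phi+\chi)+\frac{\zeta a\cos\phi}{\sin(\phi+\chi)} .
$$

These equations are solved by $\nu=0$ and $P=1-\zeta a/\sin(\phi+\chi)$, with

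$$
\omega=x+\zeta\,\tau(\omega),\qquad \tau(\cos\phi)=\cot(\phi+\chi). \tag{12}
$$

Viewed as a map on $(\omega,\nu)$, they have a diagonal derivative $J$ at this solution. The entries of $1-J$ are $(1-\zeta\tau')/P$ and $1/P$.

**Step 3: the scalar equation.** The half-plane $\operatorname{Im}\omega>0$ corresponds to $0<\operatorname{Re}\phi<\pi$, $\operatorname{Im}\phi<0$. Hence $\tau$ maps it into itself, and $\tau\to i$ at infinity.

For $\operatorname{Im}x\ge0$ we apply the Denjoy–Wolff theorem [13] to the right side of Eq. (12). Either there is a unique interior fixed point, where $|\zeta\tau'|<1$, or there is a boundary fixed point with angular derivative at most one.

A boundary fixed point requires $x$ and $\tau$ to be real, so $|\omega|\le1$. On this interval $\zeta\tau'=\zeta/f(\phi)$. The second alternative therefore occurs exactly on $\{x(\phi):f\ge\zeta\}$. On $\mathcal X$ we have $d\omega/dx=1/(1-\zeta\tau')>0$, so the real solution continues to the interior one.

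Moreover $P\ne0$. On $\mathcal X$, the inequality $\zeta<|\sin(\phi+\chi)|$ gives $P>0$. For nonreal $\omega$, the equation $P=0$ would require $\phi+\chi=\pi/2-iy$ with $y>0$ and $\cosh y=\zeta a$. Equation (12) would then give $\operatorname{Im}x=(\cos\chi-1/a)\sinh y<0$, which is excluded.

**Step 4: finite $N$.** Take one of the compact sets in the theorem, together with the vertical segments joining it to a line $\operatorname{Im}x=y$. Along these segments $\varkappa\ne0$ and $1-J$ is invertible.

The map (11) factors through $(\omega,\nu)$. Hence the identity minus its derivative has an inverse bounded uniformly in $N$. The error terms are analytic and uniformly $o(1)$, so their derivatives are $o(1)$ as well. Newton's iteration then gives a locally unique solution of the continued Eq. (9). It is analytic in $x$ and lies within $o(1)$ of the limiting solution.

For large $y$ and bounded $\Gamma$, the zeros $q_\pm$ lie on the required sides of the real axis, and $g=i/2+O(1/y)$. The CPA map is then nearly constant on a large fixed ball. It is therefore a contraction of a smaller ball containing $\Gamma=0$ and our solution. Its iterates converge to the physical solution by Sec. II B. So the two solutions coincide there, and by analyticity for all $\operatorname{Im}x>0$ on the segments.

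On $\mathcal X$ the limiting solution is self-adjoint and $\varkappa>0$. Near it, the continued equation is invariant under $(\Gamma,x)\to(\Gamma^\dagger,\bar x)$. Local uniqueness makes $\Gamma$ and $\mathcal G$ exactly self-adjoint for real $x$, so the DOS vanishes.

On a compact set of the second kind, $\operatorname{Im}\omega>0$. Since $\operatorname{Im}\mathcal G\ge0$, Eq. (10) gives

$$
\operatorname{Im}\operatorname{Tr}\mathcal G\ge\frac{\operatorname{Im}\cot\phi}{2v_1}+o(1)>0 .
$$

Finally, $f$ is stationary when $\cot\phi=2t$ and $\cot(\phi+\chi)=-t$, that is, when $\tan\chi=3t/(1-2t^2)$. The root of smaller modulus gives $\max f=\zeta_c$. ∎

### B. Localization length beyond the CPA

A gapless averaged spectrum does not decide whether the strip conducts. We therefore study the alloy itself.

Put $w_n=\varepsilon_n-E$ on a sample $1\le n\le L$. The leads are clean strips gated to $w_n=w_*$. They carry one channel per spin in each direction. The conductance is $(2e^2/h)\,\mathsf T$, where $\mathsf T$ is the transmission probability of one spin.

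**Lemma 2.** *For large $N$ and $\|w\|=\sup|w_n|\le w_*$, there are $2\times2$ matrices $\mathcal T_n=\mathcal T(w_n,w_{n-1},\dots)$ with $\mathcal T_n^\dagger\sigma_z\mathcal T_n=\sigma_z$ and the following properties.*

*(a) $\mathcal T_n=D_n+B_n$, where $D_n=1+O(\|w\|)$ is diagonal and unitary, and $\|B_n\|\le C\eta$. Writing $D_{11}/D_{22}=e^{i\theta_n}$, one has $\partial\theta_n/\partial w_n=-2/\bar v+O(w_*)$ and*

$$
\Big\|\frac{\partial B_n}{\partial w_{n-m}}\Big\|\le C\eta\,e^{-\alpha m}\quad(m\ge0),\qquad \Big\|\frac{\partial D_n}{\partial w_{n-m}}\Big\|\le Cw_*e^{-\alpha m}\quad(m\ge1).
$$

*(b) With $r=r(0)$, and with $\Lambda_n=O(\|w\|)$ depending only on earlier stripes,*

$$
\theta_n=-\Big(\frac2{\bar v}+\Lambda_n\Big)w_n+\frac{2r}{\bar v}\,w_n^2+O(\|w\|^3).
$$

*At $w=0$, $\mathcal T=1+\mu\sigma_x+o(\mu)$, up to an overall phase and a constant diagonal unitary change of basis.*

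*(c) Let $M_L=\mathcal T_L\cdots\mathcal T_1$, formed with any admissible values of $w_n$ for $n\le0$. Uniformly in $L$,*

$$
\mathsf T=\cosh^{-2}\big(\log\|M_L\|+O(\eta)\big).
$$

The proof is in Appendix B. By (c) we may take the sequence $w_n$ to be stationary. The inverse localization length $\gamma=-\lim_{L\to\infty}(2L)^{-1}\log\mathsf T$ then exists almost surely and equals $\lim L^{-1}\langle\log\|M_L\|\rangle$ [14].

**Theorem 2.** *Fix $0<c<1$. Let $N\to\infty$ and $\delta\to0$ so that $2s^2/(\bar v\Delta)\to\zeta\in(0,\infty)$. At $E=\bar\varepsilon-rs^2+x\Delta/2$,*

$$
\frac\gamma\mu\;\longrightarrow\;\operatorname{Re}\frac{I_{1-ix/\zeta}(1/\zeta)}{I_{-ix/\zeta}(1/\zeta)}>0 , \tag{13}
$$

*where $I$ is the modified Bessel function.*

At $x=0$ the limit is $I_1(1/\zeta)/I_0(1/\zeta)$. It tends to $1$ for small $\zeta$ and behaves as $1/(2\zeta)$ for large $\zeta$. Nothing singular happens at the CPA threshold $\zeta=1$, where its value is about $0.45$.

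*Proof.* We use the phase formalism of Ref. [15]. Vectors whose two components have equal moduli keep this property under $\mathcal T_n$. Let $\vartheta_n$ be the relative phase of such a vector, with $\vartheta_0$ uniform and independent of the disorder. By Jensen's formula, its mean logarithmic growth is $\log|(M_L)_{11}|$, which differs from $\log\|M_L\|$ by at most $\log2$.

Here $\|w\|=O(\sqrt\mu)$ and $\eta\sqrt\mu=o(\mu)$. Lemma 2 gives $\mathcal T_n=D_n(1+\mu\sigma_x)+o(\mu)$ up to a phase. Each step therefore increases the logarithm of the norm by $\mu\cos\vartheta_{n-1}+o(\mu)$, and

$$
\vartheta_n=\vartheta_{n-1}+\theta_n-2\mu\sin\vartheta_{n-1}+o(\mu).
$$

Given the past, $\theta_n$ has mean $2\mu x+o(\mu)$ and second moment $4\mu\zeta+o(\mu)$. Its third absolute moment is $o(\mu)$.

Expand $\langle e^{il\vartheta_n}-e^{il\vartheta_{n-1}}\rangle$, average over $n\le L$, and let $L\to\infty$ and then $N\to\infty$ along subsequences. The limits $m_l$ of the averaged moments $\langle e^{il\vartheta_n}\rangle$ satisfy

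$$
m_{l-1}-m_{l+1}=2(\zeta l-ix)\,m_l\quad(l\ge1),\qquad m_0=1,\qquad |m_l|\le1 .
$$

Two independent solutions are $I_{l-ix/\zeta}(1/\zeta)$ and $(-1)^lK_{l-ix/\zeta}(1/\zeta)$. The second is unbounded, so $m_l$ is proportional to the first along every subsequence. Since $\gamma/\mu\to\operatorname{Re}m_1$, Eq. (13) follows.

Multiplying the recursion by $\overline{m_l}$ and summing the real parts gives $\operatorname{Re}m_1=2\zeta\sum_{l\ge1}l|m_l|^2$. This is positive, because the first equation does not allow all these $m_l$ to vanish. ∎

### C. Edge conductance

The last result needs no scaling of $c$ or $\delta$ with the width.

**Theorem 3.** *For large $N$, and for all $L$, all $0<c<1$, all $0<\delta\le\delta_0$ and all $|E-\bar\varepsilon|\le2\delta_0$,*

$$
\langle 1/\mathsf T\rangle\le\exp\Big[C\eta+\frac{C\eta^2L}{c(1-c)\delta^2}\Big]. \tag{14}
$$

*The same bound holds if individual sites, rather than whole stripes, are occupied independently. In contrast, the pure strips at $E=\varepsilon_A$ and $E=\varepsilon_B$, respectively, have $\mathsf T\le5e^{-\mu L}$.*

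The energy window contains the Fermi level at filling $1/3$, because $H_N+\varepsilon_B\le H\le H_N+\varepsilon_A$. Take $L\approx e^{\xi N}$ with $\kappa_0<\xi<1.8\kappa_0$, and let $N\to\infty$ at fixed $\delta$. The conductance of both pure compounds then tends to zero. That of the alloy tends to $2e^2/h$ in probability, for every $0<c<1$.

*Proof.* **Dephasing.** For a function $F$ of the past $(w_n,w_{n-1},\dots)$, let $\operatorname{osc}_mF$ be its largest change when stripe $n-m$ is altered. Put $[F]=\sup_me^{\alpha m}\operatorname{osc}_mF$. Let $\mathcal LF$ be the average of $e^{i\theta_n}F$ over the newest stripe, regarded as a function of the earlier ones.

Set $\delta'=\delta/\bar v$ and $\mathcal C=\{F:\|F\|_\infty\le1,\ [F]\le\delta'/4\}$. Following the idea of Dolgopyat's cancellation argument [16], we show that

$$
\mathcal L\mathcal C\subset\varrho\,\mathcal C,\qquad \varrho=1-c(1-c)\delta'^2/32 . \tag{15}
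$$

Lemma 2(a) gives $[\mathcal LF]\le e^{-\alpha}(\delta'/4+Cw_*\delta)\le\varrho\delta'/4$ for small $w_*$. It also gives $|e^{i\theta_A}-e^{i\theta_B}|\ge\delta'$, where $A$ and $B$ label the two values of the newest stripe.

If $|F_A|<\frac12$, then $|\mathcal LF|\le\frac12+\delta'/4\le\varrho$. Otherwise $|e^{i\theta_A}F_A-e^{i\theta_B}F_B|\ge\delta'/4$, and

$$
|\mathcal LF|^2=(1-c)|F_A|^2+c|F_B|^2-c(1-c)\,|e^{i\theta_A}F_A-e^{i\theta_B}F_B|^2\le\varrho^2 .
$$

This proves Eq. (15).

**Resistance.** The matrix $M_nM_n^\dagger$ has equal diagonal entries $X_n=\cosh(2\log\|M_n\|)$. Its upper off-diagonal entry $Z_n$ satisfies $|Z_n|\le X_n$ and $Z_0=0$. With $F_n=(\mathcal T_n^\dagger\mathcal T_n)_{21}$,

$$
X_n=\sqrt{1+|F_n|^2}\,X_{n-1}+\operatorname{Re}(F_nZ_{n-1}),\qquad Z_n=e^{i\theta_n}Z_{n-1}+Y_n .
$$

Here $|Y_n|\le C\eta X_{n-1}$, and $Y_n$ depends only on stripes up to $n$. By Lemma 2(a), $|F_n|\le C\eta$, and the average of $F_n$ over stripe $n$ lies in $C\eta\,\mathcal C$.

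Insert $Z_{n-1}=\sum_{m<n}Y_me^{i(\theta_{m+1}+\dots+\theta_{n-1})}$ and average successively over the stripes after $m$. Equation (15) yields

$$
\langle X_n\rangle\le(1+C\eta^2)\langle X_{n-1}\rangle+C\eta^2\sum_{m=1}^{n-1}\varrho^{\,n-1-m}\langle X_{m-1}\rangle .
$$

Thus $\max_{m\le n}\langle X_m\rangle$ grows by at most a factor $1+C\eta^2/s^2$ per step. Lemma 2(c) gives $1/\mathsf T\le e^{C\eta}X_L$, and Eq. (14) follows.

**Independent sites.** Appendix B applies equally to potentials that vary within a stripe. Choose a site near the flat boundary where $u_1\ne0$, and condition on the other sites of the newest stripe. The derivative of $\theta_n$ with respect to that site is $-\sum_i|u_i(\text{site})|^2/v_i+O(w_*)$, which is bounded away from zero. The argument above goes through with $\delta'$ equal to another fixed multiple of $\delta$.

**Pure strips.** Here $M_L=\mathcal T(0)^L$. By Lemma 2(b), $\mathcal T(0)$ has an eigenvalue of modulus $e^{\mu(1+o(1))}$. Lemma 2(c) gives the stated bound. ∎

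## IV. Discussion and Outlook

At weak disorder, Eq. (7) says that the CPA threshold depends only on $c(1-c)\delta^2$. Ref. [3] reports gap closure near $c=0.2$ for $\delta=0.6$, and near $c=0.4$ for $\delta=0.5$. The corresponding values of $c(1-c)\delta^2$ are $0.058$ and $0.060$. This agreement is only indicative, because both concentrations are rough readings for a strip four cells wide.

Our results also change the interpretation of the gapless regime. For small $\lambda$ the bulk is already a quantum spin Hall insulator [4], and its gap stays open for $\delta\le\delta_0$. The end members are insulating only because the strip has finite width. The effect therefore differs from the topological Anderson insulator [17,18], where disorder inverts the bulk mass.

The CPA line is not a transition of the actual alloy either. Arbitrarily long pure runs occur, so the almost sure spectrum contains the spectra of both pure strips. The true gap is thus filled as soon as $\delta\ge\Delta$, far below $\delta_c=\sqrt{2\bar v\Delta}$. By Theorem 2, the line marks the crossover at which the localization length starts to exceed its clean value. By Theorem 3, conduction at fixed disorder extends from lengths of order $\mu^{-1}$ to lengths of at least order $s^2\mu^{-1.8}$.

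The proofs are asymptotic in the width and require small $\lambda$ and $\delta$. The coupling $\lambda$ enters only through Lemma 1 and the band count in Appendix A, which are statements about the clean band structure. We have not verified them at the value $\lambda=0.15$ of Ref. [3], and we give no error bound at $N=4$. The optimal exponent in Theorem 3 at fixed $\delta$ also remains open.

## Appendix A: Edge states of the clean lattice

In each cell, place sites 1 and 2 at horizontal positions $\mp1/4$ and the apex, site 3, at $0$. We attach Bloch phases to the actual positions, which for real $k$ is a diagonal unitary change of gauge. In row $j$, put $\mathbf y_j=(\psi_1+\psi_2,\,-i\psi_1+i\psi_2)/\sqrt2$ and $a_j=\psi_3$. Let $\mathsf c=\cos(k/2)$. The eigenvalue equation becomes

$$
\begin{aligned}
E\mathbf y_j&=-2\mathsf c\,\sigma_z\mathbf y_j+\lambda\sigma_x(\mathbf y_{j+1}+\mathbf y_{j-1})+\mathbf p_+a_j+\mathbf p_-a_{j-1},\\
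Ea_j&=\mathbf p_+\!\cdot\mathbf y_j+\mathbf p_-\!\cdot\mathbf y_{j+1},\\
\mathbf p_\pm&=-\sqrt2\,\big(\cos\tfrac k4\pm\lambda\sin\tfrac{3k}4,\ \pm\sin\tfrac k4+\lambda\cos\tfrac{3k}4\big).
\end{aligned}\tag{A1}
$$

The overall sign of $\lambda$ only exchanges the spins. The flat boundary imposes $\mathbf y_0=0$ and $a_0=0$. The pointed boundary imposes $\mathbf y_{N+1}=0$.

**Away from the Dirac points.** Take $\lambda=0$, $E=-1$ and $\mathsf c\ne\pm\frac12$. Eliminating $\mathbf y$ gives

$$
2\mathsf c\,(a_{j+1}+a_{j-1})+(1+4\mathsf c^2)a_j=0 .
$$

For $\mathsf c=0$ this forces $a_j=0$. Otherwise its characteristic roots, $-2\mathsf c$ and $-1/(2\mathsf c)$, are not unimodular. Neither geometric solution satisfies $a_0=0$, or the pointed condition $(1+8\mathsf c^2)a_N+6\mathsf c\,a_{N-1}=0$.

The bulk and both half-plane operators are therefore invertible. This persists for small $\lambda$ and $E+1$, outside any fixed neighbourhood of $k=\pm4\pi/3$.

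**Near a Dirac point.** At $k=4\pi/3$, $\lambda=0$ and $E=-1$, Eq. (A1) forces $(\mathbf y_j,a_j)$ to be constant. The solutions are spanned by

$$
\mathbf e_1=(1,0,\sqrt2)/\sqrt3,\qquad \mathbf e_2=(0,1,0).
$$

The flat boundary selects $\mathbf e_2$, and the pointed boundary selects $3\mathbf e_1+\mathbf e_2$.

With source terms, these equations are solved by summation in $j$. The three operators are thus surjective on the sequences with $e^{-|j|}\psi_j\in\ell^2$. Their kernels, of dimensions two, one and one, continue analytically in

$$
K=\tfrac{\sqrt3}2\big(k-\tfrac{4\pi}3\big),\qquad e=E+1,\qquad m=2\sqrt3\lambda .
$$

The shift in $j$ acts on the two-dimensional kernel as $\exp\mathsf A$. Projecting Eq. (A1) on $\mathbf e_1$ and $\mathbf e_2$ gives

$$
\mathsf A=\begin{pmatrix}m&-K-e\\ e-K&-m\end{pmatrix}+O_2 ,
$$

where $O_l$ denotes terms of order $l$ in $(K,e,m)$. Transposing the bulk symbol inverts the transverse Bloch factor, so the eigenvalues of $\mathsf A$ are exactly opposite.

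At the Dirac point the bulk symbol is invertible when the Bloch factor has modulus $\exp(\pm1)$, and this persists nearby. Extend a half-line solution by zero and invert the resulting boundary source on that circle. This expresses it as a whole-line solution plus a term that decays at unit rate from the boundary. The whole-line parts have coordinates $(0,1)+O_1$ and $(3,1)+O_1$.

An edge state exists precisely when this coordinate vector is an eigenvector of $\mathsf A$ that decays into the bulk. The implicit function theorem gives one candidate branch for each boundary. Up to $O_2$, they are:

| Boundary | Dispersion | Decay rate |
|---|---|---|
| flat | $e=-K$ | $m$ |
| pointed | $e=(3m+4K)/5$ | $(4m-3K)/5$ |

The branches cross transversally at $K=-m/3+O(\lambda^2)$ and $e=m/3+O(\lambda^2)$. This defines $k_0$ and $E_0$. Both decay rates there equal $\kappa_0=m+O(\lambda^2)$, and the slopes give $v_1$ and $v_2$.

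Complex conjugation maps the second valley to the first, with $m\to-m$. At $E_0$ its two candidate rates are $-m$ and $-3m/2$ to leading order, so it has no edge state. This proves (b).

At $E_0$, the square of an eigenvalue of $\mathsf A$ is

$$
K^2+m^2-e^2+O_3\ge\tfrac89m^2-C\lambda^3 .
$$

Since $\sqrt{8/9}>0.94$, this proves (a).

**The strip.** Let $\mathsf J$ be the hopping block from row $j+1$ to row $j$. Truncating $u_i$ leaves a residual $O(e^{-\kappa_0N})$ on the opposite boundary. The diagonal matrix elements in (c) are therefore $O(e^{-2\kappa_0N})$.

Up to sign and flux normalization, the off-diagonal element is the Wronskian

$$
\langle u_2(j),\mathsf Ju_1(j+1)\rangle-\langle u_2(j+1),\mathsf J^\dagger u_1(j)\rangle ,
$$

which is independent of $j$ in the strip. At the middle row, the rapidly decaying terms contribute $o(e^{-\kappa_0N})$. The remaining terms give a constant times $e^{-\kappa_0N}$. This constant is nonzero for small $\lambda$, because the Wronskian of $3\mathbf e_1+\mathbf e_2$ and $\mathbf e_2$ equals $3$ at the Dirac point. This proves (c). ∎

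At $k=\pi$ and $\lambda=0$, the negative eigenvalues of $h_N$ are $-2$, with multiplicity $N-1$, and $-\sqrt2$. For small $\lambda$, exactly $N$ of the $3N$ bands therefore lie below the gap at $E_0$.

## Appendix B: Transfer matrix of the edge channels

**Construction.** Extend $w$ to the plane and use Eq. (2). Write $w+W=\sum_n\Xi_n$. Here $\Xi_n$ contains $w_nP_n$ and the part of $W$ that acts within stripe $n$ or between stripes $n-1$ and $n$.

Let $G^\pm$ be the inverses of $H^\oplus$ obtained by integrating along $\operatorname{Im}k=\mp\alpha$. Let $\mathbf U$ be the sequence equal to $U$ on every stripe. As kernels, $(G^+)^\dagger=G^-$ and $G^+-G^-=i\mathbf U\sigma_z\mathbf U^\dagger$. Define

$$
G_n^\pm=(1+G^\pm\Xi_{\le n})^{-1}G^\pm,\qquad \Psi_n=(1-G_n^-\Xi_{\le n})\mathbf U .
$$

By Sec. II C, $G_n^-$ is bounded in the norms $\|\psi\|_\beta=\|e^{\beta(m-n)}\psi_m\|_{\ell^2}$ for $\beta=\alpha$ and $2\alpha$. This remains true after conjugation by $\rho^{\pm1}$.

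The columns of $\Psi_n$ solve $(H^\oplus+\Xi_{\le n})\psi=0$, and $\Psi_n$ tends to $U$ on the right. The resolvent identity gives

$$
G_n^+-G_n^-=i\Psi_n\sigma_z\Psi_n^\dagger,\qquad \Psi_n=\Psi_{n-1}-G_n^-\Xi_n\Psi_{n-1}. \tag{B1}
$$

The first identity is algebraic when $\Xi$ has finite support. It extends by truncation: by the two weighted bounds, stripes at distance $m$ in the past contribute $O(e^{-\alpha m})$.

We set

$$
\mathcal T_n=1-i\sigma_zA_n,\qquad A_n=\Psi_n^\dagger\Xi_n\Psi_{n-1}.
$$

Equation (B1) implies $A_n-A_n^\dagger=-iA_n^\dagger\sigma_zA_n$, which is the statement $\mathcal T_n^\dagger\sigma_z\mathcal T_n=\sigma_z$. It also implies

$$
\Psi_n\mathcal T_n-\Psi_{n-1}=-G_n^+\Xi_n\Psi_{n-1}. \tag{B2}
$$

**Estimates.** Let $D_n$ be the value of $\mathcal T_n$ at $W=0$. The two edges are then decoupled, so $D_n$ is diagonal and hence unitary.

On the stripes up to $n+1$, the function $\rho\Psi_n$ is bounded in $\|\cdot\|_\alpha$. Differentiating with respect to $w_{n-m}$ inserts a factor $P_{n-m}$. Its norm from $\|\cdot\|_\alpha$ to $\|\cdot\|_{2\alpha}$ is $e^{-\alpha m}$.

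Now replace $W$ by $tW$ with $0\le t\le1$. Differentiating in $t$ inserts a factor $W$. With the weights $\rho$ on either side, it costs $C\eta$ by Eq. (3). Integrating over $t$ proves the bounds on $B_n$ and its derivatives.

At $W=0$ the matrix $A_n$ contains an explicit factor $w_n$, which gives the bounds on $D_n$. Writing $\Psi$ for the value of $\Psi_{n-1}$ on stripe $n$, we have $\Psi=U+O(\|w\|)$ and

$$
A_n=w_n\Psi^\dagger\Psi-w_n^2\,U^\dagger G^+(n,n)U+O(\|w\|^3),\qquad \theta_n=-\operatorname{Re}\operatorname{tr}A_n+O(\|w\|^3).
$$

Here $\operatorname{tr}U^\dagger U=2/\bar v$ and $\operatorname{Re}\operatorname{tr}U^\dagger G^+(n,n)U=2r(0)/\bar v$. This proves (a) and the first part of (b).

**Solutions.** Let $\mathbf b_n=\mathcal T_n\mathbf b_{n-1}$. The norm of $\mathbf b_n$ changes by at most a factor $e^{C\eta}$ per step. By Eq. (B2), $\Psi_n\mathbf b_n$ therefore converges exponentially on each stripe to a solution $\psi$ of the full equation.

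On stripe $m$, this solution equals $(U+O(w_*+\|W\|))\mathbf b_m$. The prefactor depends exponentially weakly on distant stripes. Each $\Psi_n\mathbf b_n$ carries the current $\mathbf b^\dagger\sigma_z\mathbf b$, as one sees at $+\infty$, and hence so does $\psi$. The component of $\psi$ in $H_\infty$ vanishes, because $H_\infty+w$ is invertible in exponentially weighted spaces. Thus $\psi$ is a solution on the strip.

**Constant potentials.** For constant $w$, the eigenvectors of $\mathcal T$ give Bloch waves. By Sec. II C there are no others with $|\operatorname{Im}k|<\alpha$. For $|w|\le C\eta$, write $\mathcal T=\exp(-i\sigma_z\mathsf H)$ with $\mathsf H$ Hermitian. Then

$$
\mathsf H(w)=\mathsf H(0)+w\operatorname{diag}(1/v_1,1/v_2)+O(\eta^2).
$$

The eigenvalues of $\mathcal T$ leave the unit circle exactly when $|\operatorname{tr}\mathsf H|<2|\mathsf H_{12}|$. Equality must hold at both gap edges, $w=\pm\bar v\mu+o(\mu)$. Since $\eta^2=o(\mu)$, this forces $\operatorname{tr}\mathsf H(0)=o(\mu)$ and $|\mathsf H_{12}(0)|=\mu+o(\mu)$. This completes (b).

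**Leads.** Suppose two potentials $w$ and $w'$ agree for $n\ge1$. The diagonal unitaries $C_n=\prod_{m>n}D_m'D_m^{-1}$ satisfy $C_n=1+O(e^{-\alpha n})$. By (a),

$$
C_n\mathcal T_n'C_{n-1}^{-1}=\mathcal T_n+O(\eta e^{-\alpha n}).
$$

Since $\|\mathcal T_n^{\pm1}\|\le e^{C\eta}$, these errors are summable along the product, and

$$
\mathcal T_L'\cdots\mathcal T_1'=C_L^{-1}\,\mathcal T_L\cdots\mathcal T_1\,(1+O(\eta))\,C_0 .
$$

The factor $1+O(\eta)$ converges as $L\to\infty$. We apply this once to replace the left lead by the chosen past. We apply it again to compare the stripes beyond the sample with a uniform lead.

In a lead, $\theta$ is a fixed nonzero number. The lead matrix therefore has two unimodular eigenvalues, with flux-normalized eigenvectors within $O(\eta)$ of the coordinate vectors. They give the two open channels.

The transfer matrix $M$ between these channels is thus $M_L$, multiplied by diagonal unitaries and by factors $1+O(\eta)$. Current conservation gives $\mathsf T=|M_{11}|^{-2}=\cosh^{-2}\log\|M\|$, which proves (c). ∎
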